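\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aut}{aut}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[Admissible Gelfand--Tsetlin representations]{Gelfand--Tsetlin representations of admissible affine vertex algebras in all nilpotent orbits}
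\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ and every admissible level $k$, we classify the simple positive energy representations of $V_k(\fsl_n)$ whose top component is a Gelfand--Tsetlin module. For each top component we give 1) a construction from interlacing tableaux; 2) a Kazhdan--Lusztig formula for its Gelfand--Tsetlin multiplicities; 3) the parabolic subalgebra and the cuspidal module from which it is induced. We also give combinatorial criteria for cuspidality and for finiteness of weight multiplicities. These criteria hold for all simple Gelfand--Tsetlin $\gl_n$-modules, and hence at every level.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_k(\fsl_n)$ be the simple affine vertex algebra of an admissible level $k$, so that $k+n=p/q$ with $p,q$ coprime positive integers and $p\geq n$. By Zhu's theorem \cite{Zhu}, a simple positive energy $V_k(\fsl_n)$-module is determined by its top component. The simple $\fsl_n$-modules that arise as top components are called \emph{admissible of level $k$}. Their annihilators were found by Arakawa \cite{A}, and each annihilator determines a nilpotent orbit. It remains to find the weight modules with these annihilators.

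Arakawa, Futorny and Ramirez \cite{AFR} studied this problem for Gelfand--Tsetlin modules. This class contains all weight modules with finite dimensional weight spaces, and many others. They solved the problem for $n=3$. For larger $n$ they treated, in the principal orbit, the generic modules and the modules induced from $\fsl_2$ and $\fsl_3$. Kawasetsu and Ridout \cite{KR} later reduced the case of finite dimensional weight spaces, in all types, to highest weight theory, using the work of Fernando and Mathieu \cite{Fe,Ma}. Further families were obtained by twisting functors in \cite{FK}. Tableau realizations of highest weight modules and of certain localized and induced modules were given in \cite{FHR} for the minimal orbit, and in \cite{FHK} for the principal, subregular and maximal parabolic orbits.

Here we solve the problem for Gelfand--Tsetlin modules with no restriction on the rank, the orbit or the singularities of the tableaux. The results are as follows.

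\smallskip
\noindent -- The simple admissible Gelfand--Tsetlin modules $L(\fm)$ are parametrized by explicit collections $\fm$ of segments, which we call ladder systems (Theorem \ref{Th:class}).

\noindent -- The Gelfand--Tsetlin multiplicities of $L(\fm)$ are alternating sums of numbers of interlacing tableaux, with Kazhdan--Lusztig polynomials as coefficients (Theorem \ref{Th:char}). The module $L(\fm)$ is the unique simple quotient of a limit of modules given by the classical Gelfand--Tsetlin formulas (Theorem \ref{Th:constr}).

\noindent -- For an arbitrary simple Gelfand--Tsetlin $\gl_n$-module, a closed formula decides whether it is cuspidal and gives the parabolic subalgebra from which it is induced (Theorem \ref{Th:ind}). For admissible modules we determine the inducing cuspidal module completely (Theorem \ref{Th:admind}).

\noindent -- We determine which simple Gelfand--Tsetlin modules have finite dimensional weight spaces (Theorem \ref{Th:admind} for admissible modules, Theorem \ref{Th:fin} in general).
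\smallskip

Our starting point is the description of simple Gelfand--Tsetlin modules by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY}, in the geometric form due to Webster \cite{W}. We rewrite it in terms of Zelevinsky's multisegments. Admissibility then becomes the ladder condition familiar from $p$-adic groups \cite{LM14}. (The isomorphism of \cite{WWY} suggests a second route to a parametrization, through truncated shifted Yangians.) Weight supports are governed by Mirkovi\'c--Vilonen polytopes \cite{TW,Ka}, which we compute by the method of \cite{BFZ}. Silverthorne and Webster \cite{SW} gave an algorithm for Gelfand--Tsetlin multiplicities, and found by computer the integral modules with infinite dimensional weight spaces for $n=3,4$.

Two limitations should be stated. We do not treat weight modules that are not Gelfand--Tsetlin; for $\fsl_3$ see \cite{GHN}. Also, we construct $L(\fm)$ as a quotient and compute its multiplicities, but in general we do not give a basis of it.

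\section{Weight modules and admissible representations}

\subsection{Weight modules}
Put $U=U(\gl_n)$, $[n]=\{1,\dots,n\}$ and $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. We regard an $\fsl_n$-module as a $\gl_n$-module on which the identity matrix acts by zero. All parabolic subalgebras $\fp=\fl\oplus\fu$ contain the diagonal matrices. For a simple weight $\fl$-module $N$, let $L_\fp(N)$ be the simple quotient of $U\otimes_{U(\fp)}N$.

As in \cite{AFR}, a simple weight module is \emph{cuspidal} if it is not of the form $L_\fp(N)$ with $\fp$ proper. On a cuspidal module with finite dimensional weight spaces all root vectors act bijectively \cite{Fe}.

\subsection{Admissible representations and nilpotent orbits}\label{ss:adm}
A \emph{class} is a coset $c\in\C/\Z$, with its natural order. Two numbers in the same class are \emph{congruent}. We record the central character of the simple highest weight module $L(\mu)$ by the multiset $\lam=\{\mu_i-i+1\}$. Let $J_\lam$ be the unique maximal ideal of $U$ with this central character, and let $r_c$ be the number of entries of $\lam$ in the class $c$.

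Suppose that $\lam$ is \emph{regular}, that is, its entries are distinct. The following facts are standard \cite{J}. We have $\Ann L(\mu)=J_\lam$ if and only if congruent entries of the sequence $(\mu_i-i+1)$ appear in decreasing order. The associated variety of $J_\lam$ is the closure of the orbit $\mathbb{O}_\lam$ whose Jordan type is the transpose of the partition $(r_c)$. Its dimension is $2D(\lam)$, where
\[
D(\lam)=\binom n2-\sum_c\binom{r_c}2=\frac12\sum_c r_c(n-r_c).
\]

\begin{Lem}\label{Lem:GK}
Let $L$ be a simple module with regular central character $\lam$. Then $\GK L\geq D(\lam)$, and equality implies $\Ann L=J_\lam$.
\end{Lem}
\begin{proof}
By Gabber's inequality, $2\GK L\geq\GK U/\Ann L\geq 2D(\lam)$. The last inequality is strict unless $\Ann L=J_\lam$, since $U/\Ann L$ is prime and noetherian. See \cite{KL} for both facts.
\end{proof}

For $k+n=p/q$ admissible, let $R_k$ be the set of multisets $\{x_i-\frac pq y_i+z\}_{i\in[n]}$ with sum $-\binom n2$, where $z\in\C$ and $x_i,y_i$ are integers such that
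\[
x_1>\dots>x_n>x_1-p,\qquad y_1\geq\dots\geq y_n>y_1-q .
\]
All elements of $R_k$ are regular.

\begin{Th}[{\cite{A}, \cite[\S2]{AFR}}]\label{Th:Ar}
A simple $\fsl_n$-module is admissible of level $k$ if and only if its annihilator is $J_\lam$ for some $\lam\in R_k$.
\end{Th}

\section{Gelfand--Tsetlin modules}

\subsection{Tableaux}
An \emph{array} is a sequence of finite multisets of complex numbers, called rows and numbered $1,\dots,n$. Row $n$ is the top row. A \emph{tableau} is an array with $i$ entries in row $i$. The Gelfand--Tsetlin subalgebra $\Gamma\subset U$ is generated by the centers of $U(\gl_1),\dots,U(\gl_n)$. Its characters are the tableaux, with row $i$ recording the central character of $\gl_i$.

A finitely generated module $M$ is a \emph{Gelfand--Tsetlin module} if it is the sum of its generalized $\Gamma$-eigenspaces $M(\gamma)$. We write $\ch M$ for the function $\gamma\mapsto\dim M(\gamma)$ and $\Supp M$ for its support. If $M$ is simple, then it is a weight module. The weight of $M(\gamma)$ is then, up to a summand independent of $\gamma$,
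\[
\wt\gamma=\sum_{i<n}(\text{sum of row $i$ of }\gamma)\,\alpha_i .
\]
We use the following facts from \cite{DFO,O,FO}.
\begin{itemize}
\item[(G1)] $E_{i,i+1}$ (resp.\ $E_{i+1,i}$) maps $M(\gamma)$ into the sum of the $M(\gamma')$, where $\gamma'$ is obtained by raising (resp.\ lowering) one entry of row $i$ by $1$.
\item[(G2)] $U$ is a free right $\Gamma$-module, each $\Gamma u\Gamma$ is a finitely generated right $\Gamma$-module, and all the spaces $(U/U\ker\gamma)(\gamma')$ are finite dimensional.
\end{itemize}

\subsection{Multisegments}
A \emph{segment} is an interval $[a,b]$ of positive integers, and a \emph{multisegment} is a finite multiset of segments. We work in the shuffle algebra on words in the positive integers, where the letter $i$ has weight $\alpha_i$. Let $\zeta(\fa)$ be the shuffle product of the words $(a,a+1,\dots,b)$ for $[a,b]\in\fa$.

Let $Z(\fa)$ be Zelevinsky's irreducible representation of a $p$-adic general linear group. Let $z(\fa)$ be its formal character, that is, its Jacquet module for the diagonal torus, written as a sum of words. Parabolic induction $\times$ corresponds to the shuffle product. We need five known properties. For the first two see \cite{Ze}.

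\begin{itemize}
\item[(Z1)] The $z(\fa)$ are linearly independent, and the $\zeta(\fa)$ are expressed through them by a nonnegative unitriangular matrix. We have $z(\fa)=\zeta(\fa)$ if the segments of $\fa$ are nested. The product $z(\fa)z(\fb)$ is a nonnegative combination of $z$'s containing $z(\fa+\fb)$. Deleting a fixed prefix and a fixed suffix from the words of $z(\fa)$, and discarding the words without them, gives a nonnegative combination of $z$'s.

\item[(Z2)] If all right ends in $\fa$ are greater than or equal to all right ends in $\fb$, then a word of $z(\fa)$ followed by a word of $z(\fb)$ is a word of $z(\fa+\fb)$.

\item[(Z3)] (\cite[\S8.6]{CG}) Multisegments label the orbits in the spaces of representations $x$ of the quiver $V_1\to V_2\to\cdots$. For a word $w$, consider the pairs $(x,F)$, where $V=F_0\supset F_1\supset\cdots$ is an $x$-stable complete graded flag with $F_{j-1}/F_j$ in degree $w_j$. The coefficient of $w$ in $z(\fa)$ is the total multiplicity of the intersection complex of the orbit $\fa$ in the direct image of the constant sheaf under $(x,F)\mapsto x$.

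\item[(Z4)] (\cite{AS}, \cite[\S10]{LM18}) Let $a_1\leq\dots\leq a_l$ and $b_1\geq\dots\geq b_l$ be the left and right ends of $\fa$. For a permutation $\sigma$ with $a_{\sigma(i)}\leq b_i+1$ for all $i$, put $\fa_\sigma=\sum_i[a_{\sigma(i)},b_i]$, omitting empty segments. Let $\tau$ be the shortest permutation with $\fa_\tau=\fa$, and let $P_{\sigma,\tau}$ be the Kazhdan--Lusztig polynomials. Then
\[
z(\fa)=\sum_\fb Q(\fa,\fb)\,\zeta(\fb),\qquad
Q(\fa,\fb)=\sum_{\sigma:\ \fa_\sigma=\fb}\sgn(\sigma\tau)P_{\sigma,\tau}(1).
\]

\item[(Z5)] For a finite set $S$ of positive integers, let $\theta_S(\varepsilon_i)$ be $1$ if $i\in S$ and $0$ otherwise. Let $h(S)=h_\fa(S)$ be the maximum of $\theta_S$ on the weights of prefixes of words of $z(\fa)$. For a nested family of sets $S$, these maxima are attained at one prefix. For $i<j<l$ outside $S$, writing $Sj$ for $S\cup\{j\}$ and so on,
\[
h(Sj)+h(Sil)=\max\{h(Si)+h(Sjl),\ h(Sl)+h(Sij)\}.
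\]
\end{itemize}
Property (Z5) says that the convex hull of the prefix weights is a Mirkovi\'c--Vilonen polytope \cite{Ka}. This is \cite[Theorem A]{TW}, since the $z(\fa)$ are the characters of the simple Khovanov--Lauda--Rouquier modules of type $A$ \cite{BK}.

\subsection{Simple Gelfand--Tsetlin modules}

\begin{Def}
A \emph{system} $\fm$ is a finite multiset of labelled segments of two kinds.
\begin{itemize}
\item A \emph{free} segment is a segment $[a,b]$ with $b<n$, labelled by a class.
\item An \emph{anchored} segment is a segment $[a,n]$ labelled by a number $u\in\C$, its \emph{anchor}. Its class is the class of $u$.
\end{itemize}
The anchors form the \emph{top row} of $\fm$; we allow at most $n$ of them. Let $d_i^c$ be the number of segments of class $c$ containing $i$, with $d_0^c=0$. The system is \emph{complete} if $\sum_c d_i^c=i$ for all $i\in[n]$.

A \emph{filling} of $\fm$ assigns to each $\Delta=[a,b]\in\fm$ numbers $v_a(\Delta)\leq\dots\leq v_b(\Delta)$ in the class of $\Delta$, with $v_n(\Delta)$ equal to the anchor if $b=n$. Repeated segments are treated as distinct. The numbers $v_i(\Delta)$ form row $i$ of an array. Let $\Phi_\fm(\gamma)$ be the number of fillings with array $\gamma$.
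\end{Def}

For an anchor $u$, let $e(u)$ be the number of distinct anchors that are congruent to $u$ and greater than $u$. Let $\fm^c$ be the multisegment of all segments of class $c$, each anchored segment being prolonged to $[a,n+e(u)]$.

We \emph{extend} an array $\gamma$ with the same top row by repeating each top entry $u$ in new rows $n+1,\dots,n+e(u)$. List the entries of class $c$ of the extended array in increasing order, breaking ties by increasing row number. Their row numbers form a word $w^c(\gamma)$. Let $\aut\gamma$ be the product of the factorials of the multiplicities of the entries in the rows of the extended array. Put
\begin{equation}\label{eq:X}
X_\fm(\gamma)=\frac1{\aut\gamma}\prod_c\bigl(\text{coefficient of $w^c(\gamma)$ in $z(\fm^c)$}\bigr),
\end{equation}
and let $\Supp\fm$ be the support of $X_\fm$.

Order segments lexicographically by $(b,a)$. For each $\fm$ fix an \emph{extremal filling} as follows. It is constant on every segment. In each class, the values of the free segments exceed all anchors, equal free segments have equal values, and larger free segments have smaller values. Let $\gamma_\fm$ be its array. A word is \emph{low} if all its letters are less than $n$.

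\begin{Lem}\label{Lem:basic}
\begin{itemize}
\item[(i)] Replacing $z$ by $\zeta$ in \eqref{eq:X} gives $\Phi_\fm(\gamma)$. In particular $X_\fm\leq\Phi_\fm$.
\item[(ii)] We have $\gamma_\fm\in\Supp\fm$ and $\Phi_\fm(\gamma_\fm)=1$. If both $\Phi_{\fm'}(\gamma_\fm)$ and $\Phi_\fm(\gamma_{\fm'})$ are nonzero, then $\fm=\fm'$.
\item[(iii)] Delete a low prefix and a low suffix, possibly empty, from $\zeta(\fm^c)$. If $z(\fb)$ occurs in the result, then $\fb=\fm'^c$ for a system $\fm'$ with the same top row.
\end{itemize}
\end{Lem}
\begin{proof}
(i) By the definition of the shuffle product, the expression counts the weakly increasing fillings of the multisegments $\fm^c$ by the extended array. In a class with anchors, the highest row contains only the least anchor, which is also the least entry in the rows $\geq n$. The segments that reach the highest row therefore use up this anchor in all rows $\geq n$. Continuing with the next anchor, we see that these fillings are just the fillings of $\fm$.

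(ii) Segments with the same extremal value are nested, and right ends decrease weakly as the values increase. Hence $\gamma_\fm\in\Supp\fm$ by (Z1) and (Z2).

Write $\fa'>\fa$ if the largest segment with different multiplicities in $\fa'$ and $\fa$ occurs more often in $\fa'$. Consider a filling of $\fm'^c$ by the extension of $\gamma_\fm$. Let $u$ be the least entry of class $c$, and let $A\subset\fm^c$ consist of the segments with extremal value $u$. They end in the highest occupied row $b$, and they are larger than all other segments of $\fm^c$. Let $A'\subset\fm'^c$ consist of the segments with entry $u$ in row $b$. These also end in row $b$, and they are filled by $u$ alone. So $|A'|=|A|$, and $A'$ has at most as many entries as $A$ in each row. Either $A'>A$, and then $\fm'^c>\fm^c$, or $A'=A$, and we remove both and repeat. Thus $\fm'^c\geq\fm^c$, and in case of equality the filling is the extremal one. Both remaining assertions follow.

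(iii) Let $i>n$. In a prefix of a word of $\zeta(\fm^c)$, the letter $i$ occurs at most as often as $i-1$. The words of $z(\fb)$ inherit this property. By (Z2), the segments of $\fb$ with right end $\geq i$ make up a prefix, so none of them has left end $i$. The right ends $\geq n$ of $\fb$ are now determined by the multiplicities of the letters $\geq n$, and these are the same as for $\fm^c$.
\end{proof}

The next theorem is a reformulation of the classification in \cite{KTWWY,W}.

\begin{Th}\label{Th:W}
There is a bijection $\fm\mapsto L(\fm)$ from complete systems to isomorphism classes of simple Gelfand--Tsetlin $\gl_n$-modules such that $\ch L(\fm)=X_\fm$. Moreover, $L(\fm)$ is the only simple Gelfand--Tsetlin module whose support contains $\gamma_\fm$ and lies in the support of $\Phi_\fm$.
\end{Th}
\begin{proof}
By (G1), the top row and the number $d_i^c$ of entries of class $c$ in row $i$ are constant on the support of a simple module. Fix these data, take spaces $V_i^c$ of dimension $d_i^c$, and put $E=\bigoplus_{c}\bigoplus_{i<n}\operatorname{Hom}(V_i^c,V_{i+1}^c)$.

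A filtration of type $\gamma$ is a family of decreasing filtrations $(F^u)_{u\in c}$ of the $V_i^c$ such that $\dim F^u/F^{u+1}$ is the multiplicity of $u$ in row $i$ of $\gamma$. Fix the filtrations of the $V_n^c$ once and for all. Let $K_\gamma$ be the direct image on $E$ of the constant sheaf on the variety of pairs $(x,F)$ with $F$ an $x$-stable filtration of type $\gamma$. The results of \cite[\S4]{W} state that the simple modules with the given data correspond bijectively to the simple perverse sheaves occurring, up to shift, in some $K_\gamma$, and that $\dim L(\gamma)$ is the total multiplicity of the corresponding sheaf in $K_\gamma$.

Let $V^c_{n+j}$ be the quotient of the filtered space $V_n^c$ that retains the graded pieces with $e(u)\geq j$. Divide $E$ by the group of graded automorphisms preserving the fixed filtrations. The result is the open substack of representations of the longer quivers on which the new arrows are surjective. Its points are labelled by multisegments with no left end greater than $n$, that is, by complete systems.

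Over this open substack, a stable filtration whose type is the extended array is forced in the rows $\geq n$. On $V_n^c$ it consists of the kernels of the maps to the $V_{n+j}^c$, and on $V^c_{n+j}$ it consists of their images. So $K_\gamma$ is the restriction of the analogous direct image for the longer quivers. The refinements to complete flags of types $w^c(\gamma)$ form a product of flag bundles, with total Betti number $\aut\gamma$. By (Z3), the intersection complex of the orbit $\fm$ has multiplicity $X_\fm(\gamma)$ in $K_\gamma$. No other simple summands occur, since the stabilizers are connected. Lemma \ref{Lem:basic} shows that every $\fm$ occurs, and gives the last assertion.
\end{proof}

In particular, there are finitely many simple modules with given top row and given $d_i^c$. With (G2), this shows that Gelfand--Tsetlin modules have finite length.

\section{Classification of simple admissible Gelfand--Tsetlin modules}

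\subsection{Interlacing tableaux}

\begin{Def}
A \emph{ladder system} is a complete system with regular top row that has the following property: if $[a,n]$ and $[a',n]$ have congruent anchors $u<u'$, then $a>a'$.

A filling of a ladder system is \emph{interlacing} if
\[
v_i(\Delta)<v_{i-1}(\Delta')\quad\text{for all }i\in\Delta
\]
whenever the anchors $u<u'$ of $\Delta$ and $\Delta'$ are consecutive among the anchors of one class. Let $I_\fm(\gamma)$ be the number of interlacing fillings with array $\gamma$.
\end{Def}

Every regular $\lam$ is the top row of a ladder system: attach the anchors in a suitable order to $[1,n],\dots,[n,n]$. Let $\fm^c_{\rm an}$ and $\fm^c_{\rm fr}$ be the anchored and free parts of $\fm^c$. In the tensor product of shuffle algebras over all classes, put
\[
z_\fm=\bigotimes_c z(\fm^c),\qquad \zeta_\fm=\bigotimes_c\zeta(\fm^c),\qquad
\iota_\fm=\bigotimes_c z(\fm^c_{\rm an})\,\zeta(\fm^c_{\rm fr}).
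\]

\begin{Lem}\label{Lem:lad}
Let $\fm$ be a ladder system with top row $\lam$.
\begin{itemize}
\item[(i)] We have $\iota_\fm=\sum_\sigma\sgn(\sigma)\zeta_{\sigma\fm}$ and $I_\fm=\sum_\sigma\sgn(\sigma)\Phi_{\sigma\fm}$, where $\sigma$ permutes the left ends of the anchored segments within each class.
\item[(ii)] The element $\iota_\fm$ is a nonnegative combination of $z_{\fm'}$ for complete systems $\fm'$ with top row $\lam$, and $z_\fm$ has coefficient $1$. Every $\fm'$ that occurs satisfies $\ch L(\fm')\leq I_\fm$.
\item[(iii)] In the interlacing fillings, at least $r_c-(n-i)$ specified entries of class $c$ in row $i$ are bounded. A simple Gelfand--Tsetlin module $L$ with $\ch L\leq I_\fm$ has annihilator $J_\lam$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) The first identity is (Z4) with $\tau$ the longest permutation. For the second, represent a filling of $[a,n]$ by the lattice path that climbs from height $v_i$ to height $v_{i+1}$ in column $i$ and then steps to the right. Here $a-1\leq i<n$ and $v_{a-1}=-\infty$. The paths of each class are disjoint exactly when $\sigma=1$ and the filling is interlacing. Exchanging the initial parts of two paths at a common point preserves the array and changes the sign. So the Lindstr\"om--Gessel--Viennot involution cancels all other terms.

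(ii) By (Z1), both $\iota_\fm-z_\fm$ and $\zeta_\fm-\iota_\fm$ are nonnegative combinations of tensor products of $z$'s. Lemma \ref{Lem:basic}(iii) gives the first assertion. The linear map in \eqref{eq:X} sends $z_{\fm'}$ to $\ch L(\fm')$, and by (i) it sends $\iota_\fm$ to $I_\fm$.

(iii) Let $\Delta_1,\dots,\Delta_r$ be the anchored segments of a class, with anchors $u_1<\dots<u_r$. For $j>n-i$ and $i<n$ we have $i\in\Delta_j$ and
\[
u_j\geq v_i(\Delta_j)>v_{i+1}(\Delta_{j-1})>\dots>u_{j-n+i}.
\]
This bounds $\binom r2$ entries below the top row. Hence there are $O(R^{D(\lam)})$ interlacing fillings with entries of absolute value at most $R$. By (G1), $\GK L\leq D(\lam)$, and Lemma \ref{Lem:GK} applies.
\end{proof}

\subsection{Classification and characters}

\begin{Th}\label{Th:class}
Let $\fm$ be a complete system with regular top row $\lam$. Then $\Ann L(\fm)=J_\lam$ if and only if $\fm$ is a ladder system.

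Consequently, for every admissible $k$, the modules $L(\fm)$, for ladder systems $\fm$ with top row $\lam\in R_k$, form a complete and irredundant list of the simple admissible Gelfand--Tsetlin $\fsl_n$-modules of level $k$. The module $L(\fm)$ is in the orbit $\mathbb{O}_\lam$.
\end{Th}
\begin{proof}
If $\fm$ is a ladder system, then $\Ann L(\fm)=J_\lam$ by Lemma \ref{Lem:lad}(ii),(iii). Otherwise there are segments $\Delta=[a,n]$ and $\Delta'=[a',n]$ with $a\leq a'$ whose anchors $u<u'$ are consecutive in their class. Let $f\in\Gamma$ be the symmetric polynomial in row $n-1$ given by
\[
f=\prod_{j=1}^{n-1}\ \prod_{s=1}^{u'-u}(v_{n-1,j}-u-s).
\]
Take a ladder system $\fm_0$ with top row $\lam$. By interlacing, $f$ vanishes on $\Supp L(\fm_0)$. Since $\dim L(\fm_0)(\gamma)\leq K:=\prod_{i<n} i!$ for all $\gamma$, we get $f^K\in\Ann L(\fm_0)=J_\lam$.

In the extremal filling of $\fm$, replace $v_i(\Delta')$ by $u$ for all $i<n$, and call the resulting tableau $\gamma$. The prolongations of $\Delta$ and $\Delta'$ are nested, so $\gamma\in\Supp\fm$ by (Z1) and (Z2). Row $n-1$ of $\gamma$ contains none of $u+1,\dots,u'$. Thus $f$ is invertible on the nonzero space $L(\fm)(\gamma)$, and $J_\lam L(\fm)\neq0$.

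The second assertion follows from Theorems \ref{Th:Ar} and \ref{Th:W}.
\end{proof}

\begin{Th}\label{Th:char}
For a ladder system $\fm$ and any tableau $\gamma$,
\[
\dim L(\fm)(\gamma)=\sum_{\fm'}\Bigl(\prod_c Q(\fm^c,\fm'^c)\Bigr)I_{\fm'}(\gamma).
\]
Here $Q$ is as in (Z4), and $\fm'$ runs over the finitely many ladder systems with the same top row and the same numbers $d_i^c$ as $\fm$.
\end{Th}
\begin{proof}
By Lemma \ref{Lem:lad} and Theorem \ref{Th:class}, only ladder systems $\fm'$ occur in the expansion of $\iota_\fm$ in the $z_{\fm'}$. These expansions are unitriangular, so $z_\fm$ is a combination of the $\iota_{\fm'}$. Among the $\sigma\fm'$, only $\fm'$ is a ladder system. By Lemma \ref{Lem:lad}(i), the coefficient of $\iota_{\fm'}$ therefore equals the coefficient of $\zeta_{\fm'}$ in $z_\fm$, which is given by (Z4). Now apply \eqref{eq:X}.
\end{proof}

\subsection{Construction of simple admissible modules}
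Let $\fm$ be a ladder system with top row $\lam$. Number its free segments, and add $jt$ to all entries of the $j$th one, where $t$ is a parameter. Let $V_t$ have a basis $T(v)$ indexed by the interlacing fillings shifted in this way. Denote the entries of row $i$ by $v_{i1},\dots,v_{ii}$, and let $v\pm\delta^{ij}$ be obtained by changing $v_{ij}$ by $\pm1$. The Gelfand--Tsetlin formulas are
\begin{align*}
E_{i,i+1}T(v)&=-\sum_j\frac{\prod_l(v_{ij}-v_{i+1,l})}{\prod_{l\neq j}(v_{ij}-v_{il})}\,T(v+\delta^{ij}),\\
E_{i+1,i}T(v)&=\sum_j\frac{\prod_l(v_{ij}-v_{i-1,l})}{\prod_{l\neq j}(v_{ij}-v_{il})}\,T(v-\delta^{ij}),\\
E_{ii}T(v)&=\Bigl(i-1+\sum_jv_{ij}-\sum_jv_{i-1,j}\Bigr)T(v),
\end{align*}
where terms outside the basis are omitted.

\begin{Th}\label{Th:constr}
These formulas define a $\gl_n$-module $V$ over $\C((t))$. Let $\Lambda\subset V$ be the $U\otimes\C[[t]]$-submodule generated by the extremal filling, and put $M(\fm)=\Lambda/t\Lambda$. Then $J_\lam M(\fm)=0$, $\ch M(\fm)=I_\fm$, and $L(\fm)$ is the unique simple quotient of $M(\fm)$.
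\end{Th}
\begin{proof}
For $t\in\C$ outside a countable set, each shifted free segment is alone in its class. Then the defining inequalities fix the relative order of any two congruent entries in equal or adjacent rows. Moreover, two neighbouring congruent entries of a row $i<n$ are separated both from above and from below:
\[
v_i(\Delta)\leq v_{i+1}(\Delta)<v_i(\Delta'),\qquad v_i(\Delta)<v_{i-1}(\Delta')\leq v_i(\Delta').
\]
By the theorem on relation modules in \cite{FRZ}, under these conditions $V_t$ is a simple module, and $\Gamma$ acts on $T(v)$ by the character $v$. By Lemma \ref{Lem:lad}(iii), applied to the shifted system, $J_\lam V_t=0$. All coefficients are rational in $t$. So $V$ is a module annihilated by $J_\lam$, and each basis vector generates it over $\C((t))$.

Let $A=\C[[t]]$, and let $\Gamma\to A$ be the character of the shifted extremal filling. Then $\Lambda$ is a quotient of $P=U\otimes_\Gamma A$. By (G2), $P$ is free over $A$ and is a union of $\Gamma$-stable finitely generated $A$-modules. As $A$ is complete, $P=\bigoplus_\gamma P(\gamma)$, where $P(\gamma)/tP(\gamma)=(U/U\ker\gamma_\fm)(\gamma)$. Hence each $P(\gamma)$ is free of finite rank. Its image in $V$ is a lattice in the span of the $T(v)$ whose array at $t=0$ is $\gamma$. Thus $\ch M(\fm)=I_\fm$.

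By Lemma \ref{Lem:basic}(ii), the generating subspace $M(\fm)(\gamma_\fm)$ is one dimensional. So $M(\fm)$ has a unique simple quotient, and this quotient is $L(\fm)$ by the last assertion of Theorem \ref{Th:W}.
\end{proof}

\section{Cuspidal and induced modules}

In \S\S\ref{ss:dir} and \ref{ss:ind} the top row is arbitrary.

\subsection{Unbounded directions}\label{ss:dir}
A \emph{pattern} over a finite set $S$ of positive integers is a sequence $S=S^{(0)},S^{(1)},\dots$ of the following kind. If $S^{(d-1)}=\{s_1<\dots<s_r\}$, then $S^{(d)}$ consists of one integer from each interval $[s_j,s_{j+1}-1]$, $1\leq j<r$. For a multisegment $\fa$, put
\[
g_\fa(S)=\min_{\text{patterns over }S}\#\{[a,b]\in\fa:\ a\in S^{(b-a+1)}\}.
\]
If $S=[i,j]$, there is only one pattern, and $g_\fa(S)$ counts the segments contained in $[i,j-1]$. The following is a form of a formula from \cite{BFZ}. We include a proof in our conventions.

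\begin{Lem}\label{Lem:BFZ}
$h_\fa(S)=\#\{[a,b]\in\fa: a\in S\}-g_\fa(S)$.
\end{Lem}
\begin{proof}
Put $t_{a,d}=t^m$, where $m$ is the multiplicity of $[a,a+d-1]$ in $\fa$, and let
\[
f_j(s)=\sum_{s>a_1>\dots>a_{j-1}\geq1}t_{a_1,1}\cdots t_{a_{j-1},j-1},\qquad f_1=1 .
\]
Subtracting consecutive rows and using induction gives
\[
\det\bigl(f_j(s)\bigr)_{s\in S,\,j\leq|S|}=\sum_{\text{patterns}}\ \prod_{d\geq1}\prod_{a\in S^{(d)}}t_{a,d}.
\]
This flag minor has nonnegative coefficients and vanishes to order $g_\fa(S)$ at $t=0$. By the three-term Pl\"ucker relation, the right side of the lemma satisfies the recursion in (Z5). That recursion expresses the value on a set with a gap through the values on sets of smaller diameter. So it suffices to treat $S=[i,j]$.

In this case the right side counts the segments with $i\leq a\leq j\leq b$. A prefix of a word of $\zeta(\fa)$ is a union of initial pieces $[a,b']$ of segments, each of weight $\varepsilon_a-\varepsilon_{b'+1}$. So this count is an upper bound for $h_\fa(S)$. It is attained on the prefix formed by the segments with $b\geq j$, which exists by (Z2).
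\end{proof}

For a system $\fm$ and $S\subset[n]$, put $T=[n+1,2n]$, $g_c=g_{\fm^c}$, and
\begin{align*}
\delta_c^-(S)&=\#\{[a,b]\in\fm^c: a\in S\}-g_c(S\cup T),\\
\delta_c^+(S)&=\#\{[a,b]\in\fm^c: b+1\in S\}-g_c(S),\\
\delta_\fm(S)&=\sum_c\bigl(\delta_c^-(S)+\delta_c^+(S)\bigr).
\end{align*}
Let $\Sigma_c^-(\fm)$ and $\Sigma_c^+(\fm)$ be the sets of weights of the low prefixes and of the low suffixes of words of $z(\fm^c)$. Both contain $0$. We assign a weight to a group of entries of an array by counting each entry of row $i$ as $\alpha_i$.

\begin{Lem}\label{Lem:dir}
\begin{itemize}
\item[(i)] For each $c$, choose a word of $z(\fm^c)$ with a low prefix and a disjoint low suffix, of weights $\beta_c^-$ and $\beta_c^+$. Then some array in $\Supp\fm$ has disjoint groups $G_c^\pm$ of entries, of class $c$ and weight $\beta_c^\pm$, with the following property. The array stays in $\Supp\fm$ when each group $G_c^-$ is lowered, and each group $G_c^+$ is raised, by an arbitrary nonnegative integer.
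\item[(ii)] $\delta_c^\pm(S)$ is the maximum of $\mp\theta_S$ on $\Sigma_c^\pm(\fm)$. For a nested family of sets $S$, these maxima are attained at one element.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Delete the prefixes and suffixes. By (Z1) and Lemma \ref{Lem:basic}(ii),(iii), the remaining words include the words of some extremal array with the same top row. Add small entries that spell the prefixes and large entries that spell the suffixes.

(ii) On the weight of a prefix, $-\theta_T$ counts the letters $n$. A prefix without the letter $n$ is low. Thus the low prefixes are exactly those that maximize $\theta_T$, and on them $\theta_{S\cup T}=\theta_S$. By (Z5), the maximum of $\theta_S$ on $\Sigma_c^-(\fm)$ is $h_{\fm^c}(S\cup T)=\delta_c^-(S)$.

A nonempty word of $z(\fm^c_{\rm an})$ ends with a letter $\geq n$. So by (Z1) and (Z2), the low suffixes of $z(\fm^c)$ are the suffixes of $z(\fm^c_{\rm fr})$. If $\beta$ is the total weight of $\fm^c_{\rm fr}$, the maximum of $-\theta_S$ on them is $h_{\fm^c_{\rm fr}}(S)-\theta_S(\beta)$. This equals $\delta_c^+(S)$, because a pattern over $S\subset[n]$ counts no anchored segment. In both cases the last assertion follows from (Z5).
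\end{proof}

By (i), $\beta\in\Sigma_c^\pm(\fm)$ if and only if $\Supp\fm$ contains a sequence in which a group of entries of class $c$ and weight $\beta$ tends to $\pm\infty$, while all other entries stay bounded.

In each class that occurs in $\fm$, fix a nonempty finite interval containing the anchors of that class. Let $\gamma\in\Supp\fm$. For $u\in c$ above this interval, let $\beta_u^+$ be the weight of the entries $\geq u$ of class $c$. For $u\in c$ below it, let $\beta_u^-$ be the weight of the entries $\leq u$. Then
\begin{equation}\label{eq:wt}
\wt\gamma=\sum_u\beta_u^+-\sum_u\beta_u^-+O(1),\qquad \beta_u^\pm\in\Sigma_c^\pm(\fm),
\end{equation}
where the last term is bounded independently of $\gamma$.

\subsection{The inducing module}\label{ss:ind}
Let $\fm$ be complete. Call $S\subset[n]$ \emph{closed} if $\delta_\fm(S)=0$, and put $H_S=\sum_{i\in S}E_{ii}$. That a simple weight module is induced from a cuspidal one is known in general \cite{DMP}. The next theorem computes the data.

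\begin{Th}\label{Th:ind}
\begin{itemize}
\item[(i)] The real parts of the eigenvalues of $H_S$ on $L(\fm)$ are bounded below if and only if $S$ is closed. The module $L(\fm)$ is cuspidal if and only if $\emptyset$ and $[n]$ are the only closed sets.
\item[(ii)] Let $\emptyset=S_0\subsetneq\dots\subsetneq S_\ell=[n]$ be a maximal chain of closed sets, with blocks $B_s=S_s\setminus S_{s-1}$. Let $\fl=\bigoplus_s\gl(B_s)$, let $\fu$ be spanned by the $E_{ij}$ with $i$ in a later block than $j$, and put $\fp=\fl\oplus\fu$. Then
\[
L(\fm)\cong L_\fp\bigl(L(\fm_1)\boxtimes\dots\boxtimes L(\fm_\ell)\bigr)
\]
for cuspidal Gelfand--Tsetlin $\gl(B_s)$-modules $L(\fm_s)$.
\item[(iii)] Write $B_s=\{b_1<b_2<\cdots\}$ and $S_{i,j}=S_{s-1}\cup\{b_i,\dots,b_j\}$. The number of segments of class $c$ in $\fm_s$ that contain $j$ is $\sum_{i\leq j}(d^c_{b_i}-d^c_{b_i-1})$. The multiplicity in $\fm_s$ of the free segment $[i,j-1]$ of class $c$ is
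\[
g_c(S_{i,j})-g_c(S_{i+1,j})-g_c(S_{i,j-1})+g_c(S_{i+1,j-1}).
\]
\end{itemize}
\end{Th}
\begin{proof}
By Lemma \ref{Lem:dir}(ii), $S$ is closed exactly when $\pm\theta_S\geq0$ on every $\Sigma_c^\pm(\fm)$. In that case $H_S$ is bounded below by \eqref{eq:wt}. Otherwise it is not, by Lemma \ref{Lem:dir}(i). If $H_S$ is bounded below, then $L(\fm)$ is the simple quotient of the module induced from the lowest eigenspace of $H_S$. Conversely, on any $L_\fp(N)$ with $\fp$ proper, some $H_S$ with $S\neq\emptyset,[n]$ is bounded below. This proves (i).

Put $H=\sum_sH_{S_s}$ and $\theta=\sum_s\theta_{S_s}$, and let $N$ be the lowest eigenspace of $H$. Then $N=L(\fm)^\fu$ is a simple $\fl$-module and $L(\fm)=L_\fp(N)$. The center of $U(\gl_i)$ acts on $N$ through the Harish-Chandra homomorphism to the center of $U(\fl\cap\gl_i)$, which is a finite map. So $N$ is a Gelfand--Tsetlin $\fl$-module. Its cyclic $\gl(B_s)$-submodules have finite length, and therefore $N$ is an outer tensor product of simple modules $L(\fm_s)$.

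The opposite nilradical does not lower $H_{S_{s-1}\cup S'}$ for $S'\subset B_s$. Hence, if $H_{S'}$ is bounded below on $L(\fm_s)$, then $S_{s-1}\cup S'$ is closed. By maximality of the chain, $L(\fm_s)$ is cuspidal. This proves (ii).

The Harish-Chandra homomorphism also describes the characters of $\Gamma$ on $N$. Row $i$ is the union over $s$ of the rows number $|B_s\cap[i]|$ of tableaux in $\Supp\fm_s$, each shifted by a fixed integer. Comparing rows $i$ and $i-1$ gives the first formula in (iii).

An entry of row $j<|B_s|$ for $\fm_s$ thus gives a group of entries of weight $\varepsilon_{b_j}-\varepsilon_{b_{j+1}}$ for $\fm$. Embed the root lattice of $\gl(B_s)$ accordingly. We claim that
\begin{equation}\label{eq:face}
\Sigma_c^\pm(\fm)\cap\ker\theta=\Sigma_c^\pm(\fm_1)+\dots+\Sigma_c^\pm(\fm_\ell).
\end{equation}
The inclusion $\supset$ follows from the description of $\Sigma_c^\pm$ by sequences. Let $\beta$ belong to the left side. The sequence given by Lemma \ref{Lem:dir}(i) lies in one eigenspace of $H$. Since $N=L(\fm)^\fu$, every nonzero vector in this eigenspace is sent to a nonzero vector of $N$ by a product of boundedly many root vectors of $\fu$. By (G1) we obtain a sequence of tableaux that occur in $N$, at bounded distance from the first sequence. Passing to a subsequence shows that $\beta$ belongs to the right side.

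Let $S'\subset B_s$. By Lemma \ref{Lem:dir}(ii), the maximum $\delta_c^+(S_{s-1}\cup S')$ is attained on $\ker\theta$. By \eqref{eq:face}, it equals the number $\delta_c^+(S')$ computed for $\fm_s$. So $g_c(S_{s-1}\cup S')-g_{\fm_s^c}(S')$ is a constant plus an additive function of $S'$, and it cancels in the second difference in (iii). For $S'=\{b_i,\dots,b_j\}$, the number $g_{\fm_s^c}(S')$ counts the segments of $\fm_s^c$ inside $[i,j-1]$. The second formula follows.
\end{proof}

\subsection{Admissible induced modules}
Keep the notation of Theorem \ref{Th:ind}, and put
\[
r_{s,c}=\sum_{i\in B_s}(d_i^c-d_{i-1}^c).
\]

\begin{Th}\label{Th:admind}
Let $\fm$ be a ladder system with top row $\lam$.
\begin{itemize}
\item[(i)] Each $\fm_s$ is a ladder system, whose top row $\lam_s$ is obtained as follows. List the entries of $\lam$ of class $c$ in increasing order. Give the first $r_{1,c}$ to $B_1$, the next $r_{2,c}$ to $B_2$, and so on. Then add $n-|S_s|$ to the entries given to $B_s$. Together with Theorem \ref{Th:ind}(iii), this determines $\fm_s$.
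\item[(ii)] The module $L(\fm)$ has finite dimensional weight spaces if and only if for every $s$ there is a class $c$ with $r_{s,c}\geq|B_s|-1$.
\end{itemize}
\end{Th}
\begin{proof}
(i) Let $\fu^-$ be the opposite nilradical. An element $x\in U$ annihilates $L_\fp(N)$ if and only if the projection of $UxU$ to $U(\fl)$ along $\fu^-U+U\fu$ annihilates $N$. So $\Ann L_\fp(N)$ depends only on $\Ann N$. By Duflo's theorem, $\Ann N$ is the annihilator of a simple $\fl$-module with some highest weight $\mu$. Then $\Ann L(\mu)=J_\lam$, where the Borel subalgebra corresponds to the order $B_\ell,\dots,B_1$ of the indices.

By \S\ref{ss:adm}, the congruent shifted coordinates of $\mu$ decrease in this order. This gives the stated $\lam_s$, and shows that $\Ann L(\fm_s)=J_{\lam_s}$. By Theorem \ref{Th:class}, $\fm_s$ is a ladder system. Theorem \ref{Th:ind}(iii) determines its free segments and, in each class, the left ends of its anchored segments. The ladder condition matches these left ends with the anchors.

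(ii) The module $L(\fm)$ contains $N$ and is a quotient of $U(\fu^-)\otimes N$. So its weight spaces are finite dimensional if and only if those of all the $L(\fm_s)$ are. Put $b=|B_s|$.

Suppose that the cuspidal module $L(\fm_s)$ has finite weight multiplicities. Then they are all equal, so $D(\lam_s)\leq\GK L(\fm_s)\leq b-1$. If all $r_{s,c}\leq b-2$, then $D(\lam_s)=\frac12\sum_c r_{s,c}(b-r_{s,c})\geq b$, a contradiction.

Conversely, suppose that some $r_{s,c}\geq b-1$. By Lemma \ref{Lem:lad}(iii), at most one entry in each row of an interlacing filling of $\fm_s$ is unbounded. The weight fixes the row sums, so it leaves only finitely many fillings.
\end{proof}

\begin{Rem}
Let $n=3$, let the top entries be pairwise incongruent, and let rows $1$ and $2$ lie in the class $c$ of one of them. There are five ladder systems. Writing $[i]$ for $[i,i]$ in the table, they are:
\[
\begin{array}{l|l|l}
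\fm^c&\text{closed sets other than }\emptyset,\{1,2,3\}&\text{blocks}\\ \hline
{}[1,3]+[2]&\{2,3\}&\{2,3\},\{1\}\\
{}[1]+[2]+[2]+[3]&\{1\}&\{1\},\{2,3\}\\
{}[1]+[2]+[2,3]&\{1,3\}&\{1,3\},\{2\}\\
{}[1,2]+[2]+[3]&\{2\}&\{2\},\{1,3\}\\
{}[1,2]+[2,3]&\text{none}&\{1,2,3\}
\end{array}
\]
The first four modules are induced from $\fsl_2$ and have finite weight multiplicities. The last is cuspidal, with infinite weight multiplicities. This agrees with the description of the singular modules $L_1,\dots,L_5$ in the principal orbit in \cite[\S5]{AFR}.
\end{Rem}

\section{Finite weight multiplicities at arbitrary level}

We now drop the ladder condition. Let $\fm$ be any complete system, and keep the notation of Theorem \ref{Th:ind} and its proof. Let $\Pi$ be the set of simple roots of $\fl$. These are the roots $\beta=\varepsilon_i-\varepsilon_j$ with $i<j$ consecutive elements of a block $B_s$. Let $\fs_\beta$ be the multisegment obtained by cutting $[i,j-1]$ so that a new segment starts at each element outside $S_s$.

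\begin{Th}\label{Th:fin}
The module $L(\fm)$ has finite dimensional weight spaces if and only if
\[
\fm=\fm'+\sum_{\beta\in\Pi}\fs_\beta,
\]
where each $\fs_\beta$ consists of free segments of a single class, and $\delta_{\fm'}(S)=0$ whenever $S_{s-1}\subset S\subset S_s$ for some $s$.
\end{Th}
\begin{proof}
Let $\fs$ be any multisegment of weight $\beta=\varepsilon_i-\varepsilon_j\in\Pi$. Then $z(\fs)$ is the sum of the orderings of $i,\dots,j-1$ in which $l-1$ precedes $l$ exactly when both lie in one segment \cite{Ze}. Note that $\theta(\varepsilon_l)$ is larger for $l$ in earlier blocks.

In a prefix of a word of $z(\fs_\beta)$, take a maximal interval $[a,b]$ of letters. Either $a=i$ or $a$ lies in a later block than $i$. Either $b+1=j$ or $b+1$ lies in an earlier block than $j$. Hence
\begin{equation}\label{eq:stable}
\begin{gathered}
\theta<0\text{ on the proper nonempty prefixes of }z(\fs_\beta),\\
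\theta>0\text{ on the proper nonempty suffixes of }z(\fs_\beta).
\end{gathered}
\end{equation}
For arbitrary $\fs$ and $i<l<j$, there is a suffix of $z(\fs)$ of weight $\varepsilon_i-\varepsilon_l$ if $l$ starts a segment, and of weight $\varepsilon_l-\varepsilon_j$ otherwise. So if $\theta\geq0$ on all suffixes of $z(\fs)$, then $\fs=\fs_\beta$.

\emph{Sufficiency.} The hypothesis gives $\pm\theta_{S_s}\geq0$ on $\Sigma_c^\pm(\fm')$ for all $s$. Suppose that $\nu\in\Sigma_c^\pm(\fm')$ and $\theta(\nu)=0$. Then all $\theta_{S_s}(\nu)$ vanish. Taking $S=S_{s-1}\cup\{i\}$ shows that all coordinates of $\pm\nu$ are nonnegative. Their sum is zero, so $\nu=0$. Thus $\pm\theta\geq1$ on the nonzero elements of $\Sigma_c^\pm(\fm')$.

By (Z1), each $\gamma\in\Supp\fm$ is a union of arrays $\gamma'\in\Supp\fm'$ and $\gamma_\beta\in\Supp\fs_\beta$. By \eqref{eq:wt}, the real part of $\theta(\wt\gamma')$ is at least the largest absolute value of an entry of $\gamma'$, minus a constant. By \eqref{eq:stable}, $\theta(\wt\gamma_\beta)$ is at least the difference between the largest entry of $\gamma_\beta$ and its least entry $u_\beta$. Fixing $\wt\gamma$ therefore bounds $\gamma'$ and all these differences. Then $\wt\gamma=\sum u_\beta\beta+O(1)$ bounds the $u_\beta$. So only finitely many $\gamma$ have a given weight.

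\emph{Necessity.} We split off the $\fs_\beta$ one at a time. Suppose that $\Pi'\subset\Pi$, that $\fm=\fm'+\sum_{\beta'\in\Pi'}\fs_{\beta'}$, and that
\begin{equation}\label{eq:split}
z_\fm=z_{\fm'}\prod_{\beta'\in\Pi'}z_{\fs_{\beta'}} .
\end{equation}
This holds for $\Pi'=\emptyset$. By \eqref{eq:split}, $\Sigma_c^\pm(\fm')\subset\Sigma_c^\pm(\fm)$, and $\wt$ has finite fibres on $\Supp\fm'$.

Let $\beta\in\Pi\setminus\Pi'$ be a root of $\gl(B_s)$. The root vectors for $\pm\beta$ act injectively on $L(\fm_s)$. By (G1), some word for $\fm_s$ ends with the letter corresponding to $\beta$, and some word begins with it. So $\beta\in\Sigma_c^+(\fm)\cap\Sigma_{c'}^-(\fm)$ for some $c,c'$, by \eqref{eq:face}.

By \eqref{eq:stable} and \eqref{eq:split}, $\beta$ is the sum of an element of $\Sigma_c^+(\fm')\cap\ker\theta$ and some roots from $\Pi'$. By \eqref{eq:face}, the first summand is a nonnegative combination of $\Pi$. Hence $\beta\in\Sigma_c^+(\fm')$, and likewise $\beta\in\Sigma_{c'}^-(\fm')$. Since $\wt$ has finite fibres, Lemma \ref{Lem:dir}(i) shows that $c=c'$, and that no word of $z(\fm'^c)$ has a prefix and a disjoint suffix both of weight $\beta$.

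Choose an irreducible quotient $Z(\fb)\otimes Z(\fs)$ of a Jacquet module of $Z(\fm'^c)$, with $\fs$ of weight $\beta$. Then $Z(\fm'^c)$ embeds in $Z(\fb)\times Z(\fs)$. The suffixes of $z(\fs)$ are suffixes of $z(\fm'^c)$, so $\fs=\fs_\beta$. The low prefixes of $z(\fb)$ satisfy $\theta\leq0$, and none has weight $\beta$. By \eqref{eq:stable}, a prefix of weight $\beta$ in $z(\fb)z(\fs)$ must come entirely from $z(\fs)$.

So the part of the Jacquet module of $Z(\fb)\times Z(\fs)$ whose first factor has weight $\beta$ is the irreducible representation $Z(\fs)\otimes Z(\fb)$. The submodule $Z(\fm'^c)$ accounts for it, because $\beta\in\Sigma_c^-(\fm')$. On the other hand, every irreducible quotient of $Z(\fb)\times Z(\fs)$ embeds in $Z(\fs)\times Z(\fb)$, and so has a nonzero such part. Therefore $Z(\fm'^c)=Z(\fb)\times Z(\fs)$, and $\fm'^c=\fb+\fs_\beta$ by (Z1). This extends \eqref{eq:split} to $\Pi'\cup\{\beta\}$.

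Finally let $\Pi'=\Pi$. Suppose that $\Sigma_c^\pm(\fm')\cap\ker\theta$ contains an element $\nu\neq0$. It is an integral combination of $\Pi$. Move a group of entries of weight $\nu$ as in Lemma \ref{Lem:dir}(i), and compensate by translating the arrays of the $\fs_\beta$. By \eqref{eq:split}, this gives infinitely many tableaux of one weight in $\Supp\fm$, which is impossible. So these intersections are $\{0\}$. For $S_{s-1}\subset S\subset S_s$, the maxima in Lemma \ref{Lem:dir}(ii) are attained on $\ker\theta$, and hence $\delta_{\fm'}(S)=0$.
\end{proof}

\end{document}
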